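\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{multirow}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Space}{\mathsf{Space}}
\newcommand{\Qtime}{\mathsf{Qtime}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill $\Box$\medskip}

\title{Range closest-pair queries in logarithmic time or linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rectangle range closest-pair (RCP) problem asks to store $n$ points in $\mathbb{R}^2$ so that the closest pair inside an axes-parallel query rectangle can be found quickly.
The best known data structure, due to Xue, Li, Rahul, and Janardan, has $O(n\log^2 n)$ space and $O(\log^2 n)$ query time.
We obtain $O(n\log n)$ space and $O(\log n)$ query time in the worst case.
This query time is optimal, and the result settles an open problem of Bae and Smid.
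We also obtain $O(n)$ space with polylogarithmic query time, which was not known even for strip queries.
Our main tool is a linear-space range-minimum data structure.
It answers five-sided emptiness queries in $\mathbb{R}^4$ in $O(\log n)$ time, improving the $O(\log^{1+\varepsilon} n)$ bound of Nekrich.
\end{abstract}

\section{Introduction}
In the \textit{range closest-pair} (RCP) problem, a set $S$ of $n$ points is stored in a data structure.
A query specifies a range $X$ and asks for the two points of $S\cap X$ that are closest to each other.
We study the case where $S\subseteq\mathbb{R}^2$ and $X$ is an axes-parallel rectangle.

A range tree counts the points in a rectangle using $O(n\log n)$ space and $O(\log n)$ time, and it is natural to ask for the same bounds for closest pairs.
There are two obstacles.
The answer for a rectangle is not determined by the answers for its parts, and $\Omega(n^2)$ different pairs can occur as answers \cite{BS}.
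In this paper we show that the bounds of the range tree can nevertheless be attained.

\subsection{Our contributions, techniques, and related work}
Table~\ref{tab} compares our bounds with the best earlier ones that we know of.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Query & Source & $\Space$ & $\Qtime$ \\
\hline
\multirow{4}{*}{Rectangle RCP} & \cite{XLRJ} & $O(n\log^2 n)$ & $O(\log^2 n)$ \\
\cline{2-4}
& \cite{BS}, aspect ratio $\alpha$ & $O(n\log n)$ & $O(\log n+\alpha\log\alpha)$ \\
\cline{2-4}
& \textbf{Theorem~\ref{thm-fast}} & \boldmath $O(n\log n)$ & \boldmath $O(\log n)$ \\
\cline{2-4}
& \textbf{Theorem~\ref{thm-linear}} & \boldmath $O(n)$ & \boldmath $\log^{O(1)} n$ \\
\hline
\multirow{3}{*}{Strip RCP in $\mathbb{R}^d$} & \cite{XLRJ}, $d=2$ & $O(n\log n)$ & $O(\log n)$ \\
\cline{2-4}
& \cite{Bin} & $O(n)$ & $O(n^{1/2+\varepsilon})$ \\
\cline{2-4}
& \textbf{Theorem~\ref{thm-strip}} & \boldmath $O(n)$ & \boldmath $\log^{O(1)} n$ \\
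\hline
\multirow{3}{*}{5-sided emptiness in $\mathbb{R}^4$} & \cite{Nek20} & $O(n)$ & $O(\log^{1+\varepsilon} n)$ \\
\cline{2-4}
& \cite{Nek20} & $O(n\log^\varepsilon n)$ & $O(\log n)$ \\
\cline{2-4}
& \textbf{Theorem~\ref{thm-rm}} & \boldmath $O(n)$ & \boldmath $O(\log n)$ \\
\hline
\end{tabular}
\caption{Worst-case space and query time. The dimension $d$ and $\varepsilon>0$ are constants.}
\label{tab}
\end{table}

\noindent
$\bullet$ \textbf{Related work.}
The RCP problem was introduced by Shan et al.\ \cite{SZS}.
Near-linear space with polylogarithmic time for rectangles was achieved in \cite{SG,GJKS}.
Xue, Li, Rahul, and Janardan \cite{XLRJ} improved these results to $O(n\log^2 n)$ space and $O(\log^2 n)$ time; their structure can be built in $O(n\log^7 n)$ time (see \cite[Table~1]{CRX}).
The bounds $O(n\log n)$ and $O(\log n)$ were known in expectation for uniformly random points \cite{XLRJ}, and in the worst case for fat query rectangles \cite{BS}.
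Bae and Smid \cite{BS} asked whether they hold for all rectangles.
Less was known about linear space.
Biniaz et al.\ \cite{Bin} showed that strips alone can have $\Omega(n\log n)$ different answers, and gave a linear-space structure for strips with $O(n^{1/2+\varepsilon})$ query time.
\smallskip

\noindent
$\bullet$ \textbf{Our contributions.}
Theorem~\ref{thm-fast} answers the question of Bae and Smid.
It removes a logarithmic factor from both bounds of \cite{XLRJ}, and its expected preprocessing time is $O(n\log^3 n)$.
The query time is optimal for real coordinates, and within a factor $O(\log\log n)$ of optimal for integer coordinates.
Theorem~\ref{thm-linear} makes the space linear while keeping the query time polylogarithmic, and Theorem~\ref{thm-strip} does the same for strips in every fixed dimension.
We do not obtain linear space and logarithmic time simultaneously.
\smallskip

\noindent
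$\bullet$ \textbf{Our techniques.}
We reduce a rectangle query to $O(1)$ range-minimum queries on $O(n\log n)$ weighted items.
The reduction combines a local version of the count of strip answers in \cite{SG,Bin} with the corner squares of \cite{BS}.
The range-minimum problem that arises contains five-sided emptiness in $\mathbb{R}^4$, so we must improve the linear-space bound for that problem.

To do so, we build a tree on the fourth coordinate and assign each item, roughly, to the highest node in which it is minimal in the other three coordinates.
An item is copied only to a few levels above that node, where a short name for it suffices.
Naming items through nested shallow cuttings is an idea of Nekrich \cite{Nek20}.
For queries that end inside the node, we use the fact that the items assigned to it form an antichain.
We show that an antichain can be searched in sublogarithmic time once a sparse subset has been dealt with (Lemmas~\ref{lem-key} and~\ref{lem-anti}).
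The recursion used there is in the tradition of compact range trees and recursive grids \cite{Cha88,ABR,Nek21}.

For linear space, we observe that any one of the $O(n\log n)$ items can be recomputed from $S$ in logarithmic time.
We then search the items without storing them, by the function-inversion method of Aronov et al.\ \cite{ACDI}.
\smallskip

\noindent
$\bullet$ \textbf{Organization.}
Section~\ref{sec-prelim} fixes notation and states the results that we import.
Sections~\ref{sec-rm}, \ref{sec-rect}, and~\ref{sec-strip} treat range-minimum, rectangle, and strip queries.
Section~\ref{sec-end} lists open questions.
Appendix~\ref{appx} proves the function-inversion lemma.

\subsection{Notations and preliminaries} \label{sec-prelim}
\noindent
$\bullet$ \textbf{Data structures.}
A memory word holds either a real number or an integer of $\Theta(\log n)$ bits.
Reals support arithmetic and comparisons, and cannot be converted to integers.
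Integers support the usual word operations, so short fields can be packed into words.
As in \cite{XLRJ}, $\Space(\mathcal{D}(S))$ and $\Qtime(\mathcal{D}(S))$ denote the number of words and the worst-case query time of a data structure $\mathcal{D}$ built on $S$.
Randomness is used only in preprocessing.
Logarithms are to base 2.
\smallskip

\noindent
$\bullet$ \textbf{Points.}
The points of $S$ are distinct, but no general position is assumed.
If several pairs are closest, any of them may be reported.
The \textit{length} of a pair is the Euclidean distance between its points.
We write $a.x$ and $a.y$ for the coordinates of a point $a$.
The \textit{$x$-order} and \textit{$y$-order} of $S$ sort it by these coordinates, with ties broken in a fixed way.
\smallskip

\noindent
$\bullet$ \textbf{Items.}
An \textit{item} is a tuple $e=(e_1,e_2,e_3,e_4)$, whose \textit{weight} is $e_3$.
A \textit{range-minimum} (RM) query $(q_1,q_2,J)$, where $J$ is an interval, asks for the lightest item with
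\[
e_1\le q_1,\qquad e_2\le q_2,\qquad e_4\in J,
\]
or for the report that there is none.
Given $N$ items, we replace each coordinate by its rank, breaking ties arbitrarily.
A query is translated by binary search in $O(\log N)$ time.
So, through the end of Section~\ref{sec-rm}, each coordinate takes every value in $\{1,\dots,N\}$ once.
We set $L=\lceil\log N\rceil$ and assume that $N$ exceeds a suitable constant.

For items or points of $\{0,\dots,N\}^3$, we write $e\preceq q$, and say that $q$ \textit{dominates} $e$, if $e_j\le q_j$ for $j=1,2,3$.
For a set $E$ of items, let $E[q]=\{e\in E: e\preceq q\}$.
An item $e\in E$ is \textit{minimal} in $E$ if $E[e]=\{e\}$, and $E$ is an \textit{antichain} if all its items are minimal.
The \textit{box} $X=(q,J)$ consists of all items with $e\preceq q$ and $e_4\in J$.
To \textit{search $E$ with $X$} is to find the lightest item of $E\cap X$, if any.

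\begin{lemma} \label{lem-quad}
A set of $m$ weighted points in $\{0,\dots,N\}^2$ can be stored, in $O(mL)$ expected time, so that the lightest point in a query quadrant $(-\infty,q_1]\times(-\infty,q_2]$ can be found \\
\textnormal{(a)} in $O(\log m)$ time, using $O(m)$ fields, each an $O(\log m)$-bit integer or a reference to a point; or \\
\textnormal{(b)} in $O(\log L)$ time, using $O(m)$ words.
\end{lemma}
\begin{proof}
Overlay the northeast quadrants of the points by increasing weight, as in \cite[Section~2]{XLRJ}.
This gives an orthogonal subdivision of size $O(m)$ whose faces determine the answer.
For (a), locate the query with the persistent search trees of Sarnak and Tarjan \cite{ST}.
For (b), use Chan's structure \cite{Chan}, which performs orthogonal point location on a $U\times U$ grid in linear space and $O(\log\log U)$ worst-case time.
\end{proof}

\noindent
Predecessor search is a special case of (b).
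We also need shallow cuttings for dominance ranges.

\begin{lemma}[\cite{Afs,AT}] \label{lem-cut}
There is an integer constant $\gamma\ge1$ with the following property.
Given a set $E$ of $m$ items and $k\ge 1$, one can compute in $O(mL)$ time a set of $O(\lceil m/k\rceil)$ points $c\in\{0,\dots,N\}^3$, together with the sets $E[c]$, such that \\
$\bullet$ $|E[c]|\le\gamma k$ for every $c$; \\
$\bullet$ every $q\in\{0,\dots,N\}^3$ with $|E[q]|\le k$ is dominated by some $c$.
\end{lemma}
We call this a \textit{$k$-cutting}, with \textit{apexes} $c$ and \textit{cells} $E[c]$.
If $k\ge m$, we take the single apex $(N,N,N)$.
The cells have total size $O(m)$.
\smallskip

\noindent
$\bullet$ \textbf{Ceilings.}
Fix a $k$-cutting, a point $q$, and $j\in\{1,2,3\}$.
Among the apexes that are at least $q$ in both coordinates other than $j$, choose one with the largest $j$-th coordinate and call it the \textit{$j$-ceiling} of $q$.
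It exists, because replacing $q_j$ by $0$ gives a point that dominates no item.
By Lemma~\ref{lem-quad}(b), ceilings can be found in $O(\log L)$ time using $O(1)$ words per apex.
The definition gives
\begin{equation} \label{eq-ceil}
\text{if $q'$ differs from $q$ at most in coordinate $j$ and $|E[q']|\le k$, the $j$-ceiling of $q$ dominates $q'$.}
\end{equation}

\noindent
$\bullet$ \textbf{Grids.}
The \textit{$s$-grid} of a set $C$ of items is formed as follows.
For each $j\in\{1,2,3\}$, sort $C$ by coordinate $j$ and divide it into $\lceil|C|/s\rceil$ \textit{$j$-slabs} of at most $s$ consecutive items.
A \textit{class} is a nonempty intersection of a 1-slab, a 2-slab, and a 3-slab.
A point $q$ \textit{cuts} a $j$-slab if the slab contains both an item with $e_j\le q_j$ and an item with $e_j>q_j$.
For each $j$, at most one $j$-slab is cut.

\section{Range-minimum query} \label{sec-rm}
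We show how to answer RM queries in $O(N)$ space and $O(L)$ time.
Throughout this section,
\[
\eta=1/12 \qquad\text{and}\qquad t=L^3.
\]
A \textit{list} is a set of items sorted by the fourth coordinate.
An \textit{index} for a list does not store the items.
It reads the item at a given position by making a \textit{probe}, and we count probes separately.

\subsection{Preliminary: two indexes}
The first index is the structure of Bentley and Maurer \cite{BM}.

\begin{lemma} \label{lem-small}
A list of $m\le t^4$ items has an index of $O(m\log L+L)$ bits that searches it with any box using $O(L^\eta)$ time and probes.
\end{lemma}
\begin{proof}
Build a three-level range tree of degree $\lceil L^{\eta/3}\rceil$ on coordinates 1, 2, and 4.
Since $m\le L^{12}$, every tree has constant height, and there are $O(m)$ nodes in all.
Each node records the positions of its first, last, and lightest items, and $O(1)$ local pointers; siblings are stored consecutively.
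This takes $O(\log L)$ bits per node.
A search visits $O(L^\eta)$ nodes, finds the lightest item that meets the constraints on coordinates 1, 2, and 4, and compares its weight with $q_3$.
\end{proof}

\noindent
The second index handles boxes for which only three of the five inequalities matter.

\begin{lemma} \label{lem-side}
Let $B$ be a list of at most $\beta$ items, where $\beta\ge t$.
There are a set $Z_1(B)\subseteq B$ of size $O(\beta/t)$ and an index of $O(\beta\log\beta)$ bits with the following property.
Let $X=(q,J)$ be disjoint from $Z_1(B)$.
Suppose that one of the three inequalities $e_j\le q_j$ holds throughout $B$, and so does one of the two inequalities defining $J$.
Then the index searches $B$ with $X$ using $O(L^\eta)$ time and probes.
\end{lemma}
\begin{proof}
We treat each of the six choices of the two redundant inequalities separately.
In this proof, dominance refers to the three remaining inequalities, with the fourth coordinate reflected if necessary.
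Thus $B\cap X=B[p]$ for a point $p$ determined by $X$.

Take a $t$-cutting of $B$.
Store its ceiling structure and, for each cell, the positions of its items in $B$ and the index of Lemma~\ref{lem-small}.
This takes $O(\beta\log\beta)$ bits.
The $\lfloor t/4\rfloor$-grid of each cell has $O(1)$ classes.
Put one item of every class into $Z_1(B)$.

We claim that $|B[p]|\le t$.
Otherwise, decreasing one coordinate of $p$ gives $p'\preceq p$ with $|B[p']|=t$, and $B[p']$ lies in a cell.
The slabs of this cell that are cut by $p'$ hold at most $3t/4$ items, so some item of $B[p']$ lies in none of them.
Its entire class is then contained in $B[p']\subseteq X$, contrary to $X\cap Z_1(B)=\emptyset$.
By (\ref{eq-ceil}), the cell of a ceiling of $p$ contains $B\cap X$, and it suffices to search that cell.
\end{proof}

\subsection{Antichains}
Let $M$ be an antichain of at most $m$ items, where $m\le N$.
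We recursively define an index $\mathcal{I}(M,m)$ and a set $Z(M,m)\subseteq M$.
If $m\le t^4$, we use Lemma~\ref{lem-small} and let $Z(M,m)=\emptyset$.
Otherwise, set
\[
r=\max\left\{t,\ \left\lceil m^{1/L^\eta}\right\rceil\right\},\qquad \beta=r^4,\qquad k_i=\beta r^i,
\]
and let $h$ be the least integer with $k_h\ge m$.
Either $\beta=t^4$ or $\log\beta\le 8L^{-\eta}\log m$.
Hence $\beta<m$ and $h\ge1$, and repeatedly replacing $m$ by $\beta$ reaches $t^4$ after $O(1)$ steps.
From $k_{h-1}<m$ we get
\begin{equation} \label{eq-h}
h\log r\le\log m\qquad\text{and}\qquad h\le L^\eta.
\end{equation}

For $i=0,\dots,h$, take a $k_i$-cutting of $M$ and call it \textit{level} $i$.
The only cell of level $h$ is $M$.
An apex $c$ of level $i<h$ has $|M[c]|\le\gamma k_i\le k_{i+1}$, so it is dominated by an apex of level $i+1$.
We fix one such apex as its \textit{parent}.

Divide every cell, viewed as a list, into \textit{blocks} of $\beta$ consecutive items, the last block possibly being shorter.
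Each level has $O(m/\beta)$ cells and blocks.
The \textit{span} of a block is the smallest interval that contains the fourth coordinates of its items.
The index $\mathcal{I}(M,m)$ stores
\begin{itemize}
\item for each level, its apexes and ceiling structures;
\item for each cell, the spans of its blocks, with a predecessor structure on their endpoints;
\item for each cell below level $h$, its parent and the positions of its items in the parent's cell;
\item for each block $B$, the index of Lemma~\ref{lem-side} and the recursive index $\mathcal{I}(B,\beta)$.
\end{itemize}
The set $Z(M,m)$ consists of $Z_1(B)$ and $Z(B,\beta)$ for all blocks $B$, together with the following \textit{extreme items}.
For each cell of a level $i\ge1$, form its $\lfloor k_{i-1}/2\rfloor$-grid, which has $O(r^3)$ classes.
For each block $B$ and class $K$ of this cell with $B\cap K\ne\emptyset$, and each $j\in\{1,2,3\}$, the item of $B\cap K$ with the smallest $j$-th coordinate is extreme.

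Now fix a box $X=(q,J)$ disjoint from $Z(M,m)$.
A \textit{boundary block} is a block whose span meets $J$ but is not contained in $J$.
A cell has at most two, and predecessor search finds them.
Let $c^{i,j}$ be the $j$-ceiling of $q$ at level $i$, and let $C^{i,j}=M[c^{i,j}]$.
Let $i^*$ be the lowest level at which some apex dominates $q$.
For every $j$ we have
\begin{equation} \label{eq-star}
q\preceq c^{i^*,j},\qquad\text{and}\qquad c^{i,j}_j<q_j\ \text{ for } i<i^*.
\end{equation}
The parent of $c^{i,j}$ is among the apexes from which $c^{i+1,j}$ is chosen.
So $c^{i,j}_j\le c^{i+1,j}_j$, and therefore
\begin{equation} \label{eq-mono}
X\cap C^{i,j}\subseteq C^{i+1,j}.
\end{equation}
The next lemma is where we use that $M$ is an antichain.

\begin{lemma} \label{lem-key}
Let $e\in M\cap X$, and choose $(i,j)$ with $e\in C^{i,j}$ and $i$ as small as possible.
Then $i\le i^*$, and either $i=0$ or $e$ lies in a boundary block of $C^{i,j}$.
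\end{lemma}
\begin{proof}
We have $i\le i^*$ by (\ref{eq-star}).
Suppose that $i\ge1$ and that the block $B$ of $C^{i,j}$ containing $e$ has its span inside $J$.
Let $K$ be the class of $e$ in the grid of $C^{i,j}$, and consider the three slabs that contain $e$.
\smallskip

\textbf{[Case 1]} At most one of these slabs is cut by $q$.
Choose $\ell$ so that the two slabs other than the $\ell$-slab are not cut.
Let $z$ be the item of $B\cap K$ with the smallest $\ell$-th coordinate.
Then $z_\ell\le e_\ell\le q_\ell$.
In the other two coordinates $z$ shares an uncut slab with $e$, so $z\preceq q$.
Also $z_4\in J$.
Thus $X$ contains an extreme item, a contradiction.
\smallskip

\textbf{[Case 2]} At least two of these slabs are cut by $q$.
Choose $\ell$ so that the two slabs other than the $\ell$-slab are cut.
Obtain $q'$ from $q$ by lowering its $\ell$-th coordinate to $e_\ell$.
We first check that $q'\preceq c^{i,j}$.
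If $i=i^*$, this follows from $q'\preceq q$.
If $i<i^*$, then no $j$-slab is cut, by (\ref{eq-star}); so $\ell=j$, and $q'_j=e_j\le c^{i,j}_j$.
In both cases $M[q']\subseteq C^{i,j}$.

Let $e'\in M[q']$ be different from $e$.
We have $e'_\ell\le e_\ell$, but $e'\not\preceq e$ because $M$ is an antichain.
Hence $e_s<e'_s\le q_s$ for some coordinate $s\ne\ell$.
The $s$-slab of $e$ is cut, so it extends beyond $q_s$ and contains $e'$.
Thus two slabs cover $M[q']$, and $|M[q']|\le k_{i-1}$.
Now (\ref{eq-ceil}) gives $e\preceq q'\preceq c^{i-1,\ell}$.
This means that $e\in C^{i-1,\ell}$, contrary to the choice of $i$.
\end{proof}

\noindent
To search $M$ with $X$, we compute all the ceilings $c^{i,j}$, which also determine $i^*$.
For each $j\in\{1,2,3\}$, we then walk through the cells $C^{i,j}$ for $i=i^*,i^*-1,\dots,0$ and do the following.
\begin{enumerate}
\item If $i=0$, search all blocks of the cell recursively. There are at most $\gamma$ of them.
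\item If $i=i^*>0$, search the boundary blocks recursively.
\item If $0<i<i^*$ and the span of a block extends beyond both ends of $J$, search this block recursively and end the walk for $j$.
\item In the remaining case, search the boundary blocks using Lemma~\ref{lem-side}.
\end{enumerate}
Lemma~\ref{lem-side} applies in step 4, since the inequality $e_j\le q_j$ is redundant by (\ref{eq-star}), and each span extends beyond only one end of $J$.
We return the lightest item found.

\begin{lemma} \label{lem-anti}
For an antichain $M$ of $m$ items, one can compute in $O(mL^2)$ expected time a set $Z(M)\subseteq M$ of size $O(m/L^2)$ and a structure of $O(m)$ words that searches $M$, with any box disjoint from $Z(M)$, in $O(L^{1/4})$ time.
\end{lemma}
\begin{proof}
Store the list $M$ and the index $\mathcal{I}(M,m)$, and let $Z(M)=Z(M,m)$.
\smallskip

\textbf{[Correctness]}
The box avoids every $Z_1(B)$ and $Z(B,\beta)$, so by induction all searches in blocks are correct.
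It remains to see that each $e\in M\cap X$ lies in a searched block.
Take $(i,j)$ from Lemma~\ref{lem-key}.
If the walk for $j$ ends by step 3 at a level $i'\ge i$, then $e\in C^{i',j}$ by (\ref{eq-mono}).
The block searched there contains every item of that cell with fourth coordinate in $J$, including $e$.
Otherwise, the walk reaches level $i$, and Lemma~\ref{lem-key} shows that the block of $e$ is searched.
\smallskip

\textbf{[Space]}
We first encode the positions of a level-$i$ cell in its parent's cell.
They form an increasing sequence of at most $\gamma k_i$ integers bounded by $\gamma rk_i$.
Divide the sequence into chunks of $L$ entries.
If the last and first entries of a chunk differ by $\Delta$, store each entry as an offset of $\lceil\log(\Delta+1)\rceil$ bits from the first.
A header of $O(L)$ bits gives the first entry, the field width, and the address of the offsets.
Any entry can then be read in constant time.
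Since $\log(\Delta+1)\le\log(rL)+2\Delta/(rL)$ and the values $\Delta$ sum to at most $\gamma rk_i$, the sequence takes $O(k_i\log r)$ bits.
This is $O(m\log r)$ bits per level.

Let $s(m)$ bound the number of bits of $\mathcal{I}(M,m)$, and let $z(m)$ bound $|Z(M,m)|$.
There are $O(hm/\beta)$ blocks, each with $O(r^3)=O(\beta/t)$ extreme items.
So for $m>t^4$,
\[
s(m)\le O(hm/\beta)\cdot\bigl(\beta\log\beta+s(\beta)\bigr),\qquad
z(m)\le O(hm/\beta)\cdot\bigl(\beta/t+z(\beta)\bigr).
\]
The recursion has constant depth, and $h\log\beta\le4\log m$ by (\ref{eq-h}).
Induction on the depth gives $s(m)=O(m\log m)$ and $z(m)=O((m\log m)/t)$ for $m\ge t^4$.
These are $O(m)$ words and $O(m/L^2)$ items.
For $m<t^4$ the claims follow from Lemma~\ref{lem-small}.
The expected construction time satisfies $p(m)\le O(hm/\beta)(\beta L+p(\beta))$, which gives $p(m)=O(mL^2)$ in the same way.
\smallskip

\textbf{[Query time]}
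Each call makes $O(1)$ recursive calls, so there are $O(1)$ calls in all.
By (\ref{eq-h}), they perform $O(L^\eta)$ ceiling queries, predecessor queries, and searches by Lemma~\ref{lem-small} or~\ref{lem-side}.
This takes $O(L^{2\eta})$ time and probes.
To resolve a probe, we follow the stored positions from a cell up to level $h$, and repeat this in each enclosing call until we reach the stored list.
That takes $O(L^\eta)$ time per probe, for a total of $O(L^{3\eta})=O(L^{1/4})$.
\end{proof}

\subsection{General datasets}
Let $E$ be an arbitrary set of $N$ items, and set
\[
f=\lceil L^{1/8}\rceil,\qquad \mu=\lceil L^{1/4}\rceil.
\]
Build a balanced tree $\mathcal{T}$ of degree $f$ on the fourth coordinate.
All leaves have height 0, and each holds $L$ consecutive items, except that the last may hold fewer.
The tree has $O(N/L)$ nodes and height $H=O(L/\log L)$.
Let $E(\mathbf{u})$ be the set of items below a node $\mathbf{u}$.

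A \textit{run} is a set of consecutive children of one node, and its height is the height of these children.
There are $O(f^2N/L)$ runs.
Given an interval $J$, consider the two \textit{end leaves} that contain its endpoints, and the two \textit{search paths} from these leaves to the root.
The items with $e_4\in J$ outside the end leaves are exactly the items below $O(H)$ runs, each with its parent on a search path.
These runs are found by arithmetic in $O(H)$ time.

Call a node \textit{marked} if its height is a multiple of $\mu$.
Assign each item $e$ to the highest marked node $\mathbf{u}$ such that $e$ is a minimal item of $E(\mathbf{u})$.
If there is no such node, leave $e$ unassigned.
Let $D(\mathbf{u})$ be the set of items assigned to $\mathbf{u}$.
These sets are disjoint antichains.

For a run $\rho$ of height $d$, its \textit{members} are the nodes of height $\mu\lfloor d/\mu\rfloor$ that belong to $\rho$ or descend from it.
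They are marked, and their number $g(\rho)$ is at most $f^\mu$.
Let $G(\rho)$ be the union of $D(\mathbf{u})$ over the members $\mathbf{u}$.
A marked node is a member of at most $\mu f^2$ runs, so
\begin{equation} \label{eq-runs}
\sum_\rho|G(\rho)|\le\mu f^2N\qquad\text{and}\qquad\sum_\rho g(\rho)=O(\mu f^2N/L).
\end{equation}

\begin{lemma} \label{lem-where}
The answer to an RM query $(q_1,q_2,J)$ lies in an end leaf, or in $G(\rho)$ for a run $\rho$ of $J$, or in $D(\mathbf{u})$ for a marked node $\mathbf{u}$ on a search path.
\end{lemma}
\begin{proof}
Suppose the answer $e$ is not in an end leaf.
Then $e\in E(\mathbf{v})$ for a member $\mathbf{v}$ of a run $\rho$ of $J$.
Any other item $e'\preceq e$ of $E(\mathbf{v})$ would satisfy the query and be lighter.
So $e$ is minimal in $E(\mathbf{v})$, and is assigned either to $\mathbf{v}$ or to a marked proper ancestor of $\mathbf{v}$.
In the first case $e\in G(\rho)$.
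In the second case the ancestor is higher than $\rho$, so it lies on a search path.
\end{proof}

\begin{lemma} \label{lem-runs}
There is a structure of $O(N)$ words which, given a run $\rho$ and $q_1,q_2$, finds the lightest item of $G(\rho)$ with $e_1\le q_1$ and $e_2\le q_2$ in $O(\log L)$ time.
\end{lemma}
\begin{proof}
Let $k=\gamma f^\mu L$.
For each marked node $\mathbf{u}$, take a $\gamma k$-cutting of $D(\mathbf{u})$ and store its cells as arrays of items.
This takes $O(N)$ words in all.

For a run $\rho$, write $G=G(\rho)$, and take a $k$-cutting and an $L$-cutting of $G$.
An apex $c'$ of the $k$-cutting dominates at most $\gamma k$ items of $D(\mathbf{u})$, for each member $\mathbf{u}$.
So these items lie in a single stored cell of $D(\mathbf{u})$.
We give $c'$ a table of $g(\rho)$ pointers to these cells.

An apex $c$ of the $L$-cutting has $|G[c]|\le\gamma L\le k$, so it is dominated by some such $c'$.
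We give $c$ a pointer to the table of $c'$.
An item of $G[c]$ can now be \textit{named} by an entry of this table and a position in the cell to which the entry points.
A name has $O(\log k)=O(\mu\log L)$ bits and is decoded in constant time.
For each $c$, store the structure of Lemma~\ref{lem-quad}(a) on $G[c]$, with names as references.
Also store the ceiling structure of the $L$-cutting.

The tables and apexes of $\rho$ take $O(|G|/L+g(\rho))$ words, and the structures with names take $O(|G|\mu\log L)$ bits.
By (\ref{eq-runs}), the totals are $O(N)$ words and $O(\mu^2f^2N\log L)=O(NL^{3/4}\log L)$ bits, which is again $O(N)$ words.

Let $e$ be the item sought.
Then $G[(q_1,q_2,e_3)]=\{e\}$.
By (\ref{eq-ceil}), $e\in G[c]$, where $c$ is the 3-ceiling of $(q_1,q_2,0)$ in the $L$-cutting.
Finding $c$ and querying its structure both take $O(\log L)$ time.
\end{proof}

\begin{theorem} \label{thm-rm}
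There is an RM data structure $\mathcal{A}$ such that, for every set $E$ of $N$ items with real coordinates, $\Space(\mathcal{A}(E))=O(N)$ and $\Qtime(\mathcal{A}(E))=O(\log N)$.
It can be built in $O(N\log^2N)$ expected time.
The same bounds hold for deciding whether a five-sided box $(q,J)$ contains an item.
\end{theorem}
\begin{proof}
Store $\mathcal{T}$, the structure of Lemma~\ref{lem-runs}, and the structure of Lemma~\ref{lem-anti} for every nonempty $D(\mathbf{u})$.
Let $Z$ be the union of the sets $Z(D(\mathbf{u}))$, so that $|Z|=O(N/L^2)$.
For each run, store the items of $Z$ below it in the structure of Lemma~\ref{lem-quad}(b).
These last structures take $O(f^2H|Z|+f^2N/L)=O(N)$ words.
Hence the total space is $O(N)$.

A query $(q_1,q_2,J)$ has two phases.
In the first, we scan the end leaves and, for each run $\rho$ of $J$, query both $G(\rho)$ and the items of $Z$ below $\rho$.
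This takes $O(L+H\log L)=O(L)$ time.
Let $w$ be the weight of the lightest item found that satisfies the query, or $N+1$ if there is none.
Every item of $Z$ that satisfies the query has weight at least $w$.
So the box $X=((q_1,q_2,w-1),J)$ is disjoint from $Z$.

In the second phase, we search $D(\mathbf{u})$ with $X$ for every marked node $\mathbf{u}$ on the search paths.
There are $O(H/\mu+1)=O(L^{3/4})$ such nodes, and each takes $O(L^{1/4})$ time by Lemma~\ref{lem-anti}.
If the first phase missed the answer, then the answer lies in $X$, and by Lemma~\ref{lem-where} the second phase finds it.
A box $(q,J)$ is nonempty exactly when the answer to $(q_1,q_2,J)$ exists and has weight at most $q_3$.

For the preprocessing, a sweep finds the minimal items of all nodes of one height in $O(NL)$ time.
The structures for runs take $O(\mu f^2NL)$ expected time, and those for antichains take $O(NL^2)$.
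\end{proof}

\section{Rectangle query} \label{sec-rect}
We give two solutions, and begin with the part that they share.
Its first ingredient lists a constant number of extreme points.

\begin{lemma} \label{lem-ext}
Fix a constant $k$ and two functions $\ell_1,\ell_2:S\to\mathbb{R}$.
There is a structure of $O(n)$ words which, given $q_1,q_2$ and an interval of the $y$-order, lists in $O(\log n)$ time the first $k$, or the last $k$, points $a$ of that interval with $\ell_1(a)\le q_1$ and $\ell_2(a)\le q_2$.
The same holds for the $x$-order.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-rm} to the items $(\ell_1(a),\ell_2(a),\pm i,i)$, where $i$ is the rank of $a$.
After finding a point, shrink the interval past it and repeat.
\end{proof}

\noindent
Here and below, listing $k$ points means listing all of them if there are fewer.
We use the lemma for rectangles, given by coordinates or by ranks, and for wedges bounded by an axes-parallel line and a line of slope $\pm1$.

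Next we define a set of $O(n\log n)$ pairs.
Build a balanced binary tree on the $x$-order of $S$.
Let $a$ be a point below an internal node $\mathbf{u}$.
The \textit{split} of $\mathbf{u}$ is the place in the $x$-order between its two children.
Let $I_\mathbf{u}(a)$ be the set of points from $a$ to the split in the $x$-order, including $a$.
Let $\sigma_\mathbf{u}(a)$ be the 21st smallest of the numbers $|s.y-a.y|$, $s\in I_\mathbf{u}(a)$, counted with multiplicity, or $\infty$ if $|I_\mathbf{u}(a)|\le20$.
Consider the points $s$ below the other child of $\mathbf{u}$ that satisfy
\begin{equation} \label{eq-window}
|s.y-a.y|<\sigma_\mathbf{u}(a)/2.
\end{equation}
The 20 of them that are nearest to the split in the $x$-order are the \textit{partners} of $a$ at $\mathbf{u}$.
Let $\varPi$ be the set of all pairs formed by a point and one of its partners.
Then $|\varPi|\le20n\lceil\log n\rceil$.

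Given $a$ and $\mathbf{u}$, Lemma~\ref{lem-ext} finds the partners in $O(\log n)$ time.
Indeed, $\sigma_\mathbf{u}(a)$ is determined by the 21 points of $I_\mathbf{u}(a)$ on either side of $a$ in the $y$-order, and one further query lists the partners.

Call a pair $(a,b)$ of length $\delta$ \textit{isolated} if at most 20 points $s\in S$ have $s.x$ between $a.x$ and $b.x$, inclusive, and $\min\{|s.y-a.y|,|s.y-b.y|\}\le2\delta$.

\begin{lemma} \label{lem-iso}
Every isolated pair belongs to $\varPi$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be isolated, of length $\delta$, and let $\mathbf{u}$ be the lowest common ancestor of $a$ and $b$.
Both $I_\mathbf{u}(a)$ and $I_\mathbf{u}(b)$ lie between $a$ and $b$ in the $x$-order.
So $\sigma_\mathbf{u}(a)$ and $\sigma_\mathbf{u}(b)$ both exceed $2\delta$.
Assume by symmetry that $\sigma_\mathbf{u}(a)\le\sigma_\mathbf{u}(b)$.
The point $b$ satisfies (\ref{eq-window}), and every $s$ that satisfies (\ref{eq-window}) has
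\[
|s.y-b.y|<\sigma_\mathbf{u}(a)/2+\delta\le\sigma_\mathbf{u}(b).
\]
By the definition of $\sigma_\mathbf{u}(b)$, at most 20 such points lie in $I_\mathbf{u}(b)$, counting $b$ itself.
Hence $b$ is a partner of $a$.
\end{proof}

\noindent
Let $\varPi'$ be defined like $\varPi$, with the roles of $x$ and $y$ exchanged.
Let $R=[x_1,x_2]\times[y_1,y_2]$ be the query; an unbounded query is first clipped to the bounding box of $S$.
Put $\bar y=(y_1+y_2)/2$.
We collect $O(1)$ pairs in three steps.
\begin{enumerate}
\item Among the pairs of $\varPi$ with both $x$-coordinates in $[x_1,x_2]$, take the shortest whose smaller $y$-coordinate lies in $[y_1,\bar y]$, and the shortest whose larger $y$-coordinate lies in $[\bar y,y_2]$.
\item Do the same for $\varPi'$, with $x$ and $y$ exchanged.
\item List the 36 lowest, highest, leftmost, and rightmost points of $S\cap R$.
At the corner $(x_1,y_1)$, list the 36 lowest points in the wedge $0\le x-x_1\le y-y_1$ and the 36 leftmost points in the wedge $0\le y-y_1\le x-x_1$.
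Proceed symmetrically at the other three corners.
Take all pairs of listed points.
\end{enumerate}

\begin{lemma} \label{lem-reduce}
If $|S\cap R|\ge2$, then the shortest collected pair that lies in $R$ is a closest pair of $S\cap R$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be a closest pair of $S\cap R$, of length $\delta$.
It suffices to find a collected pair in $R$ of length at most $\delta$.
Note that a closed square of side $\delta/2$ contains at most one point of $S\cap R$.
\smallskip

\textbf{[Case 1]} Both points are at distance at least $2\delta$ from the top and bottom sides of $R$.
The points counted in the definition of an isolated pair then lie in a subrectangle of $R$ of width at most $\delta$ and height at most $5\delta$.
There are at most 20 of them, so $(a,b)\in\varPi$ by Lemma~\ref{lem-iso}.
This pair is eligible in at least one of the two queries of step 1, which therefore returns a pair of length at most $\delta$.
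The returned pair has its lower point in the lower half of $R$, or its upper point in the upper half.
As $y_2-y_1\ge4\delta$, it lies in $R$.
\smallskip

\textbf{[Case 2]} Both points are at distance at least $2\delta$ from the left and right sides.
The same argument applies to step 2.
\smallskip

\textbf{[Case 3]} Otherwise, both points are within $3\delta$ of one horizontal side and of one vertical side.
By symmetry, assume that they lie in $Q=[x_1,x_1+3\delta]\times[y_1,y_1+3\delta]$.
We have $|S\cap R\cap Q|\le36$.
If $R$ has width less than $3\delta$, then $S\cap R\cap Q$ is an initial part of $S\cap R$ in the $y$-order, so $a$ and $b$ are listed.
The case of height less than $3\delta$ is symmetric.
In the remaining case $Q\subseteq R$.
The two wedges at $(x_1,y_1)$ cover $Q$, and in each wedge the points inside $Q$ come first in the order used by step 3.
Again $a$ and $b$ are listed.
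\end{proof}

\noindent
By Lemma~\ref{lem-ext}, step 3 needs $O(n)$ space and $O(\log n)$ time.
The two solutions differ only in how they carry out steps 1 and 2.

\subsection{First solution: logarithmic time}
In the first solution we store the pairs explicitly.

\begin{theorem} \label{thm-fast}
There is a rectangle RCP data structure $\mathcal{D}_1$ such that, for every set $S$ of $n$ points in $\mathbb{R}^2$, \\
$\bullet$ $\Space(\mathcal{D}_1(S))=O(n\log n)$ and $\Qtime(\mathcal{D}_1(S))=O(\log n)$; \\
$\bullet$ $\mathcal{D}_1(S)$ can be built in $O(n\log^3n)$ expected time.
\end{theorem}
\begin{proof}
Map each pair $(a,b)\in\varPi$, of length $\delta$, to the item
\[
\bigl(-\min\{a.x,b.x\},\ \max\{a.x,b.x\},\ \delta^2,\ \min\{a.y,b.y\}\bigr).
\]
The first query of step 1 is the RM query $(-x_1,x_2,[y_1,\bar y])$.
For the second, use $\max\{a.y,b.y\}$ as the fourth coordinate, and treat $\varPi'$ in the same way.
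So steps 1 and 2 are four queries to structures of Theorem~\ref{thm-rm}, each on $N=O(n\log n)$ items.
Computing the pairs takes $O(n\log^2n)$ expected time, and building these structures takes $O(N\log^2N)$.
Lemma~\ref{lem-reduce} gives correctness.
\end{proof}

\subsection{Second solution: linear space}
In the second solution we recompute a pair whenever it is needed.
The following lemma is a weak form of the trade-off of Fiat and Naor \cite{FN}.
That trade-off is usually stated for polynomial savings in space, so Appendix~\ref{appx} includes a proof for the range needed here.

\begin{lemma} \label{lem-invert}
Let $c$ be a constant, and let $\varphi$ map $\{1,\dots,U\}$ to strings of $O(\log U)$ bits.
There is a structure of $O(U/\log^cU)$ words which, given a string $z$, finds some $v$ with $\varphi(v)=z$ or reports that there is none.
It uses $\log^{O(1)}U$ time and evaluations of $\varphi$.
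\end{lemma}
The next lemma adapts the reduction of Aronov et al.\ \cite{ACDI} to real weights.

\begin{lemma} \label{lem-implicit}
Let $d$ be a constant.
Suppose that a procedure, given $i\in\{1,\dots,N\}$, returns in $\log^{O(1)}N$ time either nothing or a point $p_i\in\{1,\dots,N\}^d$ with a real weight.
With $O(N/\log N)$ additional words, one can find a lightest $p_i$ in any product of $d$ intervals in $\log^{O(1)}N$ time.
\end{lemma}
\begin{proof}
Let $\lambda=\lceil\log(N+1)\rceil$.
Sort the points by weight, breaking ties by $i$, and divide them into groups of at most $\lambda$ consecutive points, all but the last being full.
Store the number $i$ of the first point of each group.
The group number $g_i$ of any $p_i$ can then be computed by binary search.
Put $\hat p_i=(p_i,g_i,i)\in\{0,\dots,2^\lambda-1\}^{d+2}$.

A \textit{dyadic box} is a product of intervals of the form $[s2^j,(s+1)2^j)$, with $s$ an integer.
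Let $\varphi(i,j_1,\dots,j_{d+2})$, for $0\le j_1,\dots,j_{d+2}\le\lambda$, describe the dyadic box with sides $2^{j_1},\dots,2^{j_{d+2}}$ that contains $\hat p_i$.
Use a dummy value if $p_i$ does not exist.
The domain has size $N(\lambda+1)^{d+2}$, so Lemma~\ref{lem-invert} with $c=d+3$ uses $O(N/\lambda)$ words.
Inverting $\varphi$ finds a point $\hat p_i$ in a given dyadic box, if there is one.
Any product of intervals is a union of $O(\lambda^{d+2})$ dyadic boxes, so it too can be tested in polylogarithmic time.

Given a query, find by binary search the first group that has a point in it.
List the at most $\lambda$ points of this group in the query, splitting the interval of the last coordinate at each point found.
Return the lightest.
\end{proof}

\begin{theorem} \label{thm-linear}
There is a rectangle RCP data structure $\mathcal{D}_2$ such that, for every set $S$ of $n$ points in $\mathbb{R}^2$, $\Space(\mathcal{D}_2(S))=O(n)$ and $\Qtime(\mathcal{D}_2(S))=\log^{O(1)}n$.
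\end{theorem}
\begin{proof}
A pair of $\varPi$ is specified by a point $a$, the depth of an ancestor $\mathbf{u}$, and the number of a partner of $a$ at $\mathbf{u}$.
There are $N=20n\lceil\log n\rceil$ such triples.
The $O(n)$-space structures of Lemma~\ref{lem-ext} recover the pair from its triple, or find that it does not exist, in $O(\log n)$ time.
Represent the pair by its smaller and larger $x$-ranks and its smaller and larger $y$-ranks, and weight it by its squared length.
Lemma~\ref{lem-implicit} then carries out step 1 with $O(N/\log N)=O(n)$ additional words.
Step 2 is symmetric.
\end{proof}

\subsection{Lower bounds on the query time}
A set of $n$ points on a line has $n-1$ different answers.
In our model, real query coordinates affect the reported pair only through comparisons.
So some query needs $\Omega(\log n)$ time, whatever the space.

For integer coordinates, we use a converse of our reduction: RM queries on $N$ items reduce to rectangle RCP queries on $2N$ points.
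Replace the coordinates of the items by ranks, put $\Lambda=10N^2$, and map an item $e$ to
\[
a_e=(-e_1,\ \Lambda e_4)\qquad\text{and}\qquad b_e=(e_2,\ \Lambda e_4+3Ne_3).
\]
The length of $(a_e,b_e)$ lies in $[3Ne_3,3Ne_3+2N]$, so it increases with the weight and is at most $5N^2$.
Points from different items are at least $7N^2$ apart.
An item satisfies the query $(q_1,q_2,[j_1,j_2])$ exactly when both its points lie in $[-q_1,q_2]\times[\Lambda j_1,\Lambda j_2+3N^2]$.
The closest pair of this rectangle therefore identifies the answer, or shows that there is none.

P\u{a}tra\c{s}cu \cite{Pat} proved that deciding whether a query point lies in one of $N$ given rectangles, on a grid of polynomial size, requires $\Omega(\log N/\log\log N)$ cell probes when the space is $N\log^{O(1)}N$.
Map a rectangle $[x,x']\times[y,y']$ to the item $(x,-x',-y',y)$.
Then a point $(u,v)$ lies in some rectangle exactly when the RM query $(u,-u,(-\infty,v])$ returns a weight of at most $-v$.
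Converting the query to ranks takes $O(\log\log N)$ time on such a grid.
So the same lower bound holds for rectangle RCP queries with integer coordinates.

\section{Strip query in higher dimensions} \label{sec-strip}
A \textit{strip} in $\mathbb{R}^d$ is a set $[x_1,x_2]\times\mathbb{R}^{d-1}$, called a vertical slab in \cite{Bin}.
Our second solution extends to these queries.

\begin{theorem} \label{thm-strip}
For every constant $d\ge2$, there is a strip RCP data structure $\mathcal{B}$ such that, for every set $S$ of $n$ points in $\mathbb{R}^d$, $\Space(\mathcal{B}(S))=O(n)$ and $\Qtime(\mathcal{B}(S))=\log^{O(1)}n$.
\end{theorem}
\begin{proof}
In the definitions of $\sigma_\mathbf{u}$, partners, and isolated pairs, replace $|s.y-a.y|$ by the $L_\infty$-distance in the last $d-1$ coordinates.
Replace 20 and 21 by $k=d(5d)^{d-1}$ and $k+1$.
The proof of Lemma~\ref{lem-iso} uses only the triangle inequality and remains valid.
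Let $(a,b)$ be a closest pair of a strip, of length $\delta$.
The points counted in the definition of an isolated pair lie in the strip and are covered by $k$ cubes of side $\delta/d$.
These cubes have diameter less than $\delta$, so $(a,b)$ is isolated and belongs to $\varPi$.

It remains to compute partners in polylogarithmic time and linear space.
Apply Lemma~\ref{lem-implicit} to $S$ itself, with coordinates replaced by ranks and with weight plus or minus the $x$-rank.
By repeated queries, we can list the first or last $k+1$ points, in the $x$-order, of any product of intervals.
In particular, we can test whether $\sigma_\mathbf{u}(a)\le\xi$ for any given $\xi$.
If $\sigma_\mathbf{u}(a)$ is finite, it is the absolute difference between $a$ and a point of $S$ in one of the last $d-1$ coordinates.
These differences form $2(d-1)$ sorted sequences, which can be read from the sorted coordinate arrays.
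Binary search in each sequence finds $\sigma_\mathbf{u}(a)$, and one more listing gives the partners.

Finally, apply Lemma~\ref{lem-implicit} to $\varPi$ as in Theorem~\ref{thm-linear}, and ask for the shortest pair with both points in the strip.
\end{proof}

\section{Conclusion and future work} \label{sec-end}
Rectangle RCP queries can be answered in optimal time with $O(n\log n)$ space, and in polylogarithmic time with optimal space.
The main open question is whether $O(n)$ space and $O(\log n)$ time can be attained together.
We can neither prove nor rule this out, even for strips.
The exponent in Theorem~\ref{thm-linear} is large and we have not tried to optimize it; $O(\log^2n)$ would be a natural first target.
Finally, Theorem~\ref{thm-rm} packs short fields into words, and we do not know whether the bounds of Theorem~\ref{thm-fast} hold on a pointer machine.

\appendix
\section{Missing proofs} \label{appx}
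\subsection{Proof of Lemma~\ref{lem-invert}}
We use the chains of Hellman \cite{Hel}, with a new hash function at each step as in \cite{Oec}, and we set frequent values aside as in \cite{FN}.
By padding the domain with a dummy value, assume that $U$ is a large power of two.
Assume also that $c$ is a positive integer, and let $\tau=\log^{c+1}U$.

Call a value \textit{heavy} if it has more than $\tau$ preimages.
Store the at most $U/\tau$ heavy values in sorted order, with one preimage each.
Define $\psi(v)=(1,v)$ if $\varphi(v)$ is heavy, and $\psi(v)=(0,\varphi(v))$ otherwise.
Every value of $\psi$ has at most $\tau$ preimages.
Evaluating $\psi$ takes one evaluation of $\varphi$ and a binary search.
\smallskip

\textbf{[Tables]}
Choose independent random affine maps $g_1,\dots,g_\tau$ over $\mathbb{F}_2$ from strings of $O(\log U)$ bits to strings of $\log U$ bits, the latter identified with $\{1,\dots,U\}$.
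Each map sends any two distinct inputs to independent uniform outputs.
Let $m=\lfloor U/(2\tau^2)\rfloor$.
For $s=1,\dots,m$, \textit{chain} $s$ is the sequence
\[
v^s_1=g_1(s),\qquad v^s_{i+1}=g_{i+1}(\psi(v^s_i))\quad(1\le i<\tau).
\]
Two chains $s\ne s'$ \textit{merge} if $\psi(v^s_i)=\psi(v^{s'}_i)$ for some $i$.
A \textit{table} stores the maps and, for each chain that merges with no other, the pair $(\psi(v^s_\tau),s)$.
These pairs are sorted by their first entries, which are distinct.
The table \textit{covers} the elements of its stored chains.
\smallskip

\textbf{[Coverage]}
Fix an element $v$ and a position $i$.
Given all earlier steps, the next element of any chain is uniform, and the next elements of two chains that have not yet merged are independent.
Hence, for $s\ne s'$ and any position $j$, the probability that $v^s_i=v$ and that chains $s,s'$ first merge at $j$ is at most $(1/U)(\tau/U)$.
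Summing over $j$ and $s'$ gives
\[
\Pr[v^s_i=v\text{ and chain $s$ is stored}]\ \ge\ \frac1U\left(1-\frac{m\tau^2}{U}\right)\ \ge\ \frac1{2U}.
\]
For different $s$ these events are disjoint.
So their union $A_i$ has probability at least $m/(2U)$.
Given all earlier steps, some chain has $v$ at a specified position with probability at most $m/U$.
Thus $\Pr[A_i\cap A_{i'}]\le(m/U)^2$ for $i\ne i'$.
With $\theta=\tau m/U\le1/2$, inclusion--exclusion shows that the table covers $v$ with probability at least
\[
\theta/2-\theta^2/2\ \ge\ \theta/4\ =\ \Omega(1/\tau).
\]
By a union bound, there is a collection of $O(\tau\log U)$ tables that covers every element.
Fix such a collection.
It occupies $O(m\tau\log U)+\log^{O(1)}U=O(U/\log^cU)$ words.
\smallskip

\textbf{[Queries]}
If $z$ is heavy, return its stored preimage.
Otherwise, do the following for each table and each position $i$.
Compute the final $\psi$-value that a chain would have if its $i$-th $\psi$-value were $(0,z)$, and look it up in the table.
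If it belongs to a stored chain $s$, recompute $v^s_i$ and test whether $\varphi(v^s_i)=z$.
Every element is covered, so a preimage is found whenever one exists.
The query makes $O(\tau^3\log U)$ evaluations of $\varphi$ and takes $\log^{O(1)}U$ additional time.
\hfill $\Box$

\end{document}
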